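\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kron}{Kron}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof that membership in moment polytopes\\ is in NP and coNP}
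\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"urgisser, Christandl, Mulmuley and Walter proved that the membership problem
for moment polytopes of unitary representations lies in $\NP\cap\coNP$. We give
a short proof of their theorem. It rests on the first and second derivative
tests at a vector whose image under the moment map is nearest to the given
point. These tests yield a separating inequality and the size bounds for both
certificates. No description of the facets is needed, one recursion produces the
representation matrices for all Lie types, and the polytope need not have
maximal dimension.
\end{abstract}

\section{Introduction and summary of results}

The moment polytope of a representation records, up to scale, which irreducible
representations occur in its symmetric powers. By a theorem of
Mumford~\cite{Ness}, it also describes the image of a quadratic map. These two
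descriptions explain its role in symplectic geometry~\cite{Kirwan}, in the
quantum marginal problem~\cite{CM,Klyachko} and in geometric complexity
theory~\cite{BI}. B\"urgisser, Christandl, Mulmuley and Walter~\cite{BCMW} showed
that membership and non-membership both have short certificates. The purpose of
this paper is to prove their result more simply.

A central example comes from the action of $\SU(m)^3$ on
$M=(\CC^m)^{\otimes3}$. The irreducible constituents of $\Sym^k(M)$ are labeled
by triples $(\lambda_A,\lambda_B,\lambda_C)$ of partitions of $k$ with at most
$m$ parts, and their multiplicities are the Kronecker coefficients. The
\emph{Kronecker polytope} $\Kron(m)\subseteq\RR^{3m}$ is the closure of the set
of points $(\lambda_A,\lambda_B,\lambda_C)/k$ with positive coefficient. In the
problem \textsc{KronPolytope}, one is given three partitions of $k$, with parts
in binary, and asks whether $(\lambda_A,\lambda_B,\lambda_C)/k\in\Kron(m)$,
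where $m$ is the largest number of parts.

\begin{thm}[\cite{BCMW}]\label{thm:kron}
$\textnormal{\textsc{KronPolytope}}\in\NP\cap\coNP$.
\end{thm}

More generally, let $M\ne0$ be a finite-dimensional unitary representation of a
compact connected Lie group $G$, and write $V_\lambda$ for the irreducible
representation of highest weight $\lambda$. The \emph{moment polytope} is
\[
  \Delta_G(M)=\overline{\{\lambda/k : k\ge1,\
  V_\lambda\text{ occurs in }\Sym^k(M)\}}.
\]
The problem \textsc{MomentPolytope} asks whether $\lambda/k\in\Delta_G(M)$, with
$G$, $M$, $\lambda$ and $k$ all part of the input. We use the encoding
of~\cite{BCMW}, recalled in Section~\ref{sec:spec}, in which the rank of $G$ and
the dimension of $M$ are in unary and all other numbers are in binary.

\begin{thm}\label{thm:main}
$\textnormal{\textsc{MomentPolytope}}\in\NP\cap\coNP$.
\end{thm}

This is the main theorem of~\cite{BCMW}, where it is assumed that the dimension
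of $\Delta_G(M)$ equals the rank of $G$. We do not need that assumption.

\subsection{Discussion of results}

The proof in~\cite{BCMW} has three substantial parts. Non-membership is
certified by a facet inequality; this relies on the description of the facets by
Vergne and Walter~\cite{VW}, and on Siegel's lemma to bound their coefficients.
Membership is certified by an approximate preimage under the moment map; the
analysis uses the facet bound, a Lie-theoretic Hoffman--Wielandt inequality and
estimates of operator norms. Finally, the representation matrices are obtained
type by type, from the bases of Gelfand--Tsetlin, Molev and Lakshmibai.

We keep the general form of the two certificates and replace the three
arguments. Instead of looking for a facet, we choose a vector whose image under
the moment map is nearest to $p=\lambda/k$ (Lemma~\ref{lem:nearest}). By the
first derivative test, this image can be taken to be the projection of $p$ onto
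an affine span of weights, so it has polynomial bitsize. By the second
derivative test, if the image differs from $p$, then it determines a separating
inequality that can be verified by computing a rank. We measure distances with
the trace form of the representation itself, which turns the moment map into an
orthogonal projection and makes the rounding estimate immediate. The
representation matrices are computed directly from the commutation relations
(Lemma~\ref{lem:matrices}). Apart from textbook material, the only result used
without proof is Mumford's theorem~\eqref{eq:mumford}, on which \cite{BCMW}
and~\cite{VW} also rely.

Several of the ideas are older. The criterion for valid inequalities in
Lemma~\ref{lem:valid}, and its proof, are due to Ressayre~\cite{Ressayre} and
Vergne--Walter~\cite{VW}. The latter also use second derivatives: they compute
the index of a Hessian in two ways, over a point of a facet in the interior of
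the Weyl chamber. That critical points of the squared norm of the moment map
lead to projections onto spans of weights goes back to Kirwan~\cite{Kirwan} and
Ness~\cite{Ness}, and related distance bounds appear in work on scaling
algorithms~\cite{BFG18,BFG19}. Letting $p$ move in its orbit is the usual
shifting trick~\cite{Ness,Brion}. Closest to Lemma~\ref{lem:nearest} is the work
of Paradan~\cite[Section~3.3]{Paradan}, who obtains Ressayre's inequalities from
the point nearest to a regular $p$, with no assumption on the dimension, by
means of the Kirwan--Ness stratification. Our proof replaces the stratification
by one Taylor expansion and applies equally on the walls of the chamber.
Lemma~\ref{lem:matrices} uses Shapovalov's form~\cite{Shapovalov}, a familiar
tool for computing with highest weight modules (see, e.g., \cite{Luebeck}); what
we need is a running time that is polynomial in the rank as well. For a fixed
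Lie algebra, a polynomial-time construction was given by
de~Graaf~\cite{deGraaf}.

For comparison, positivity of an individual Kronecker coefficient is
$\NP$-hard~\cite{IMW}, whereas membership in moment cones of quivers admits
polynomial-time algorithms~\cite{CCK,VW23}. General algorithms for moment
polytopes are studied in~\cite{BFG19,vdB,DSW}. We know of none that decides
\textsc{MomentPolytope} in polynomial time.

\subsection{Organization of the paper}

Section~\ref{sec:matrix} constructs both certificates for groups whose Lie
algebra is given by explicit matrices. This covers the Kronecker polytopes and
proves Theorem~\ref{thm:kron}. Section~\ref{sec:general} computes such matrices
from highest weights and deduces Theorem~\ref{thm:main}.

\subsection{Notation and conventions}

We write $\fg$ and $\ft$ for the Lie algebras of $G$ and of a maximal torus $T$.
A choice of positive roots gives $\fg_\CC=\fn_-\oplus\ft_\CC\oplus\fn_+$; see
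\cite{Hall} for the Lie theory that we use. Throughout, $D=\dim M$. Inner
products are antilinear in the first argument, and $uv^\dagger$ is the operator
$w\mapsto\ip vw u$. On $\End(M)$ we use the inner product
$\ip XY=\tr X^\dagger Y$ and its norm. For Hermitian $H$, we denote by
$M_{H\ge z}$ the sum of the eigenspaces with eigenvalue at least $z$. By
\emph{linear algebra} we mean Gaussian elimination and Gram--Schmidt
orthogonalization (without normalizing) over $\QQ$ or $\QQ[i]$. Both run in
polynomial time~\cite[Section~1.4]{GLS}.

\section{Matrix groups and the Kronecker polytopes}\label{sec:matrix}

In this section $G$ is a compact connected group of unitary operators on $M$.
Then $\fg_\CC$ is a subspace of $\End(M)$, its root space decomposition is
orthogonal, $\fn_+=\fn_-^\dagger$, and $\fg$ is the set of anti-Hermitian
elements of $\fg_\CC$. We identify $i\ft$ with its dual through the inner
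product. Weights, roots and points of $\Delta_G(M)$ thus become Hermitian
operators, and the Weyl chamber $i\ft_+$ consists of the $p\in i\ft$ with
$\ip\alpha p\ge0$ for all positive roots $\alpha$.

Let $\Pi\colon\End(M)\to\fg_\CC$ be the orthogonal projection. It commutes with
taking adjoints and with conjugation by $G$, and hence with $[H,\,\cdot\,]$ for
all $H\in\fg_\CC$. The \emph{moment map} is defined for $\psi\ne0$ by
\[
  \mu(\psi)=\frac{\Pi(\psi\psi^\dagger)}{\norm\psi^2}\in i\fg,
  \qquad\text{so that}\qquad
  \ip H{\mu(\psi)}=\frac{\ip\psi{H\psi}}{\norm\psi^2}\quad(H\in i\fg).
\]
Mumford's theorem (\cite[Appendix]{Ness}, see also \cite{Brion}) states that
\begin{equation}\label{eq:mumford}
  \Delta_G(M)=\{\mu(\psi):0\ne\psi\in M\}\cap i\ft_+ .
\end{equation}
Thus a point $p\in i\ft_+$ lies in $\Delta_G(M)$ if and only if
$d(p):=\min_{\norm\psi=1}\norm{\mu(\psi)-p}$ is zero.

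Let \textsc{MatrixPolytope} be the problem of deciding whether
$p\in\Delta_G(M)$ from the following rational data, which refer to an orthogonal
basis $b_1,\dots,b_D$ of weight vectors of $M$:
\begin{itemize}
\item the numbers $\norm{b_j}^2$;
\item the matrices of a basis of $i\ft$ and of a basis of $\fn_-$;
\item the matrix of a point $p\in i\ft_+$.
\end{itemize}
The input is promised to be of this form, as it will be in both of our
reductions. We denote its bitsize by $n$, so that $D\le n$. Linear algebra
provides rational matrices for a basis of $\fn_+$, for $\Pi$, and for the
weights $\mu(b_1),\dots,\mu(b_D)$ of $M$.

For the Kronecker polytopes these data can be written down directly. Let $G$ be
the image of $\SU(m)^3$ acting on $(\CC^m)^{\otimes3}$, with the product basis.
Then $i\ft$ and $\fn_-$ are spanned by the traceless real diagonal matrices and
the strictly lower triangular matrices, respectively, acting on one factor at a
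time. The point $(\lambda_A,\lambda_B,\lambda_C)/k$ corresponds to
\[
  p=m^{-2}\,(P_A\otimes I\otimes I+I\otimes P_B\otimes I+I\otimes I\otimes P_C),
\]
where $P_A=\diag(\lambda_A)/k-I/m$, and likewise for $B$ and $C$. On triples of
vectors that each sum to one, this correspondence is affine and injective, and
it takes $\Kron(m)$ onto $\Delta_G(M)$. Since the three partitions occupy at
least $m$ bits, \textsc{KronPolytope} reduces to \textsc{MatrixPolytope} in
polynomial time.

\subsection{Inequalities from nearest points}

The following is a relaxation of the Ressayre elements of~\cite{VW}.

\begin{dfn}\label{dfn:triple}
A \emph{Ressayre triple} $(H,z,\psi)$ consists of $H\in i\ft$, $z\in\RR$ and
$\psi\in M_{H\ge z}$ with
\begin{equation}\label{eq:span}
  \fn_-\psi+M_{H\ge z}=M .
\end{equation}
\end{dfn}

\begin{lem}\label{lem:valid}
If $(H,z,\psi)$ is a Ressayre triple, then $\ip Hq\ge z$ for all
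$q\in\Delta_G(M)$.
\end{lem}

\begin{proof}
Let $w\in\Sym^k(M)\subseteq M^{\otimes k}$ be a highest weight vector of weight
$\lambda$. The polynomial $F(\phi)=\ip w{\phi^{\otimes k}}$ is nonzero, because
the $\phi^{\otimes k}$ span $\Sym^k(M)$. For $X\in\fn_-$ we have $X^\dagger w=0$,
and so $F(e^X\phi)=F(\phi)$. By~\eqref{eq:span}, the map
\[
  \fn_-\times M_{H\ge z}\to M,\qquad (X,\phi)\mapsto e^X\phi
\]
has surjective derivative at $(0,\psi)$, so its image contains a nonempty open
set. Hence $F$ does not vanish identically on $M_{H\ge z}$, and $w$ is not
orthogonal to $(M_{H\ge z})^{\otimes k}$. All weights $\omega$ of this subspace
satisfy $\ip H\omega\ge kz$. Therefore $\ip H{\lambda/k}\ge z$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lem}\label{lem:nearest}
For every $p\in i\ft_+$ there is a Ressayre triple $(H,z,\psi)$ such that
\begin{enumerate}
\item[\textup{(a)}] $\norm H=d(p)$ and $z=\ip Hp+d(p)^2$;
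\item[\textup{(b)}] $p+H$ is the orthogonal projection of $p$ onto the affine
span of some weights of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi$ be a unit vector that minimizes $\norm{\mu(\psi)-p}$. Put
$H=\mu(\psi)-p$ and $z=\ip H{\mu(\psi)}$. Then (a) holds.

\smallskip\noindent\emph{First derivative.}
For $\phi$ near $\psi$ we have
\[
  \norm{\mu(\phi)-p}^2
  =\norm H^2+2\ip H{\mu(\phi)-\mu(\psi)}+O(\norm{\phi-\psi}^2).
\]
So $\psi$ is a critical point of the Rayleigh quotient
$\ip H{\mu(\phi)}=\ip\phi{H\phi}/\norm\phi^2$, which means that $H\psi=z\psi$.
It follows that $H$ commutes with $\psi\psi^\dagger$, hence with $\mu(\psi)$,
and hence with~$p$.

Let $G_p$ be the identity component of the centralizer of $p$ in $G$. It has
maximal torus $T$, its roots are the $\alpha$ with $\ip\alpha p=0$, and its Lie
algebra contains $iH$. Replacing $\psi$ by $g\psi$ with $g\in G_p$ replaces $H$
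by $gHg^{-1}$ and preserves everything said so far. We may therefore assume that
$H$ lies in the Weyl chamber of $G_p$. Then $H\in i\ft$ and, since $p\in i\ft_+$,
\begin{equation}\label{eq:sign}
  \ip\alpha p>0\quad\text{for every positive root $\alpha$ with }\ip\alpha H<0 .
\end{equation}
Write $\psi=\sum_\omega\psi_\omega$ as a sum of nonzero vectors of distinct
weights. As $\mu(\psi)=p+H$ lies in $i\ft$, taking inner products with $i\ft$
shows that $p+H=\sum_\omega\norm{\psi_\omega}^2\omega$. So $p+H$ is in the
affine span of these weights. They all satisfy $\ip H\omega=z$, so $H$ is
perpendicular to that span. This proves~(b).

\smallskip\noindent\emph{Second derivative.}
Suppose that \eqref{eq:span} fails. Its left-hand side is $H$-stable, so the
orthogonal complement contains a unit vector $v$ with $Hv=(z-c)v$ for some
$c>0$. We will move $\psi$ towards $v$ and rotate $p$ so as to cancel the
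first-order change.

Put $Y=\Pi(v\psi^\dagger)$. Then $[H,Y]=-cY$, and $\ip EY=\ip{E\psi}v=0$ for all
$E\in\fn_-$. Hence $Y=\sum_\alpha Y_\alpha$ is a sum of root vectors, taken over
the positive roots with $\ip\alpha H=-c$. By~\eqref{eq:sign} we can define
\[
  Z=\sum_\alpha\frac{Y_\alpha}{\ip\alpha p},
  \qquad\text{and}\qquad
  \ip ZY=\sum_\alpha\frac{\norm{Y_\alpha}^2}{\ip\alpha p}\ge0 .
\]
Let $X=Z^\dagger-Z\in\fg$ and $S=Y+Y^\dagger$. From $[p,Z]=Y$ and $[H,Z]=-cZ$ we
get $[X,p]=S$ and $[H,X]=c(Z+Z^\dagger)$. Since $v\perp\psi$, we have for real
$t$
\begin{align*}
  \mu(\psi+tv)&=\mu(\psi)+tS+t^2\bigl(\mu(v)-\mu(\psi)\bigr)+O(t^3),\\
  e^{tX}pe^{-tX}&=p+tS+\tfrac12t^2[X,S]+O(t^3).
\end{align*}
The linear terms agree. For the quadratic terms, $\ip H{\mu(v)-\mu(\psi)}=-c$ and
$\ip H{[X,S]}=\ip{[H,X]}S=2c\ip ZY$. Therefore
\begin{align*}
  \norm{\mu(e^{-tX}(\psi+tv))-p}^2
  &=\norm{\mu(\psi+tv)-e^{tX}pe^{-tX}}^2\\
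  &=\norm H^2-2c\bigl(1+\ip ZY\bigr)t^2+O(t^3).
\end{align*}
For small $t\ne0$ this contradicts the minimality of $\psi$.
\end{proof}

\begin{cor}\label{cor:size}
There is a polynomial $N=N(n)$ such that, for every instance of
\textnormal{\textsc{MatrixPolytope}}, the quantities $H$, $z$ and $d(p)^2$ of
Lemma~\ref{lem:nearest} are rational of bitsize at most $N$.
\end{cor}

\begin{proof}
Given the instance and the subset of $\{1,\dots,D\}$ that indexes the weights
in~(b), linear algebra computes all three in polynomial time.
\end{proof}

\subsection{\textsc{MatrixPolytope} is in coNP}\label{sec:conp}

A certificate consists of a rational diagonal matrix $H$, a rational number $z$
and a vector $\phi\in\ZZ^D$. The verifier accepts if $(H,z,\phi)$ is a Ressayre
triple and $\ip Hp<z$. This is linear algebra: $M_{H\ge z}$ is spanned by some of
the $b_j$, and \eqref{eq:span} says that these $b_j$ and the vectors $X\phi$, for
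$X$ in the given basis of $\fn_-$, form a matrix of rank $D$. By
Lemma~\ref{lem:valid}, acceptance implies that $p\notin\Delta_G(M)$.

Conversely, let $p\notin\Delta_G(M)$. Then $d(p)>0$, so the triple $(H,z,\psi)$
of Lemma~\ref{lem:nearest} satisfies $\ip Hp<z$. By Corollary~\ref{cor:size}, $H$
and $z$ have polynomial bitsize. Some $D\times D$ minor of the above matrix is
nonzero at $\phi=\psi$. This minor is a nonzero polynomial of degree at most $D$
in $\phi\in M_{H\ge z}$, so it is also nonzero at some such $\phi$ with
coordinates in $\{0,\dots,D\}$. The verifier accepts $(H,z,\phi)$.

\subsection{\textsc{MatrixPolytope} is in NP}\label{sec:np}

A certificate is a nonzero vector $\phi\in\QQ[i]^D$. The verifier computes
$\norm{\mu(\phi)-p}^2$ exactly and accepts if it is less than $2^{-N}$. In that
case $d(p)^2<2^{-N}$, so $d(p)=0$ by Corollary~\ref{cor:size}, and
$p\in\Delta_G(M)$.

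Conversely, let $p\in\Delta_G(M)$, and choose a unit vector $\psi$ with
$\mu(\psi)=p$. Since $2^{-n}\le\norm{b_j}^2\le2^n$, the coordinates of $\psi$
have modulus at most $2^n$. Round their real and imaginary parts to the nearest
multiples of $2^{-s}$, where $s=n+N+1$. The resulting vector $\phi$ has
polynomial bitsize and satisfies $\norm{\phi-\psi}^2\le D\,2^n4^{-s}\le4^{-N-1}$.
In particular $\phi\ne0$. Because $\Pi$ does not increase norms,
\[
  \norm{\mu(\phi)-p}^2
  \le\Bigl\lVert\frac{\phi\phi^\dagger}{\norm\phi^2}-\psi\psi^\dagger\Bigr\rVert^2
  =2\dist(\psi,\CC\phi)^2
  \le2\norm{\phi-\psi}^2<2^{-N},
\]
so the verifier accepts $\phi$. With Section~\ref{sec:conp} and the reduction at
the start of Section~\ref{sec:matrix}, this proves Theorem~\ref{thm:kron}.

\section{The general membership problem}\label{sec:general}

It remains to reduce \textsc{MomentPolytope} to \textsc{MatrixPolytope}.

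\subsection{Specification of the input}\label{sec:spec}

Passing to a finite cover of $G$ does not change the polytope, so $G$ is taken
to be a product of circles and simply connected simple groups. It is given by
the list of its factors, with each simple factor described by its Dynkin type
and its rank in unary. Let $h_1,\dots,h_R$ be the basis of $i\ft$ formed by the
simple coroots $h_\alpha$ and the standard generators for the circles. A weight
$\omega$ is given by the integers $\omega(h_1),\dots,\omega(h_R)$ in binary. The
representation $M$ is given by the highest weights of its irreducible summands,
together with $D$ in unary. The highest weight $\lambda$ and the integer $k\ge1$
are in binary.

For each simple root $\alpha$, let $e_\alpha$ and $f_\alpha$ be Chevalley
generators compatible with the compact form $\fg$. As operators on $M$ they
satisfy
\begin{equation}\label{eq:chevalley}
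  e_\alpha=f_\alpha^\dagger,\qquad
  [e_\alpha,f_\beta]=\delta_{\alpha\beta}\,h_\alpha ,
\end{equation}
and $f_\alpha$ lowers weights by $\alpha$. The coordinates of $\alpha$ are read
off from the Cartan matrix.

\subsection{Gram matrices and representation matrices}

\begin{lem}\label{lem:matrices}
There is an orthogonal basis of weight vectors of $M$ for which the weights, the
squared norms and the matrices of the $f_\alpha$ are rational and can be computed
in polynomial time.
\end{lem}

\begin{proof}
Decompose $M$ into orthogonal irreducible summands, with unit highest weight
vectors $v_j$. Call $f_{\alpha_s}\cdots f_{\alpha_1}v_j$ a \emph{monomial} of
depth $s$. We store it as the word $(j,\alpha_1,\dots,\alpha_s)$, which
determines its weight. Let $M_s$ be the span of the monomials of depth $s$, and
let $M_{-1}=0$. Monomials of different depths lie in different summands or have
different weights, so $M$ is the orthogonal direct sum of the $M_s$. Since
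$M_{s+1}=\sum_\alpha f_\alpha M_s$, we have $e_\alpha M_s\subseteq M_{s-1}$, and
$M_s=0$ for $s\ge D$.

For $s=0,1,\dots,D$ we compute a basis $B_s$ of $M_s$ consisting of monomials,
its Gram matrix, and the matrices of $f_\alpha\colon M_{s-1}\to M_s$ and
$e_\alpha\colon M_s\to M_{s-1}$. We start with $B_0=\{v_j\}$, the identity Gram
matrix and the zero maps. For $u,u'\in B_s$, the relations~\eqref{eq:chevalley}
give
\[
  \ip{f_\alpha u}{f_\beta u'}
  =\ip{e_\beta u}{e_\alpha u'}+\delta_{\alpha\beta}\ip u{h_\alpha u'},
\]
and the right-hand side is already known. So we obtain the Gram matrix of the at
most $RD$ monomials $f_\alpha u$, which span $M_{s+1}$. Its kernel is the space
of linear relations among them. Gaussian elimination therefore selects a basis
$B_{s+1}$ and expresses every $f_\alpha u$ in it. This gives
$f_\alpha\colon M_s\to M_{s+1}$, and the two Gram matrices give its adjoint
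$e_\alpha$.

It remains to bound the numbers uniformly in $s$. The inner product of two
monomials is an integer, as one sees by using~\eqref{eq:chevalley} to move the
operators $e_\alpha$ to the right until they annihilate a highest weight vector.
On an irreducible $\mathfrak{sl}_2$-module of dimension $a\le D$, the singular
values of $f_\alpha$ are $\sqrt{l(a-l)}\le D$ for $0\le l<a$. Hence these
integers have absolute value at most $D^{2D}$. The coordinates of $f_\alpha u$ or
$e_\alpha u$ in a basis of monomials solve a nonsingular linear system whose
coefficients and right-hand sides are such integers. By Cramer's rule they have
polynomial bitsize.

Finally, apply Gram--Schmidt orthogonalization to $\bigcup_sB_s$ and change
basis. This preserves weights, since distinct weight spaces are orthogonal.
\end{proof}

\subsection{\textsc{MomentPolytope} is in NP and coNP}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
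Let $\pi$ denote the action on $M$. We build an instance of
\textsc{MatrixPolytope} for the group $\pi(G)$, in the basis of
Lemma~\ref{lem:matrices}. The weights give the diagonal matrices $\pi(h_j)$,
which span $\pi(i\ft)$. The Dynkin types give the list of the $O(R^2)$ positive
roots. For each non-simple positive root $\beta$, in order of height, choose a
simple root $\alpha$ such that $\beta-\alpha$ is a positive root, and put
$f_\beta=[f_\alpha,f_{\beta-\alpha}]$. The matrices $\pi(f_\beta)$, taken over
all positive roots, span $\pi(\fn_-)$. Each is an iterated commutator of $O(R)$
generators and so has polynomial bitsize. Linear algebra extracts bases from
both spanning sets.

Now solve the linear system
\[
  \tr\bigl(p\,\pi(h_j)\bigr)=\lambda(h_j)/k\qquad(j=1,\dots,R)
\]
for $p\in\pi(i\ft)$. If there is no solution, then $\lambda$ does not vanish on
the kernel of $\pi$ in $i\ft$. All weights of all symmetric powers of $M$ do
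vanish there, so $\lambda/k\notin\Delta_G(M)$ and the instance is decided.
Otherwise $p$ is unique and rational. It lies in the Weyl chamber of $\pi(G)$,
whose simple coroots are the nonzero $\pi(h_\alpha)$, because
$\lambda(h_\alpha)\ge0$. The groups $G$ and $\pi(G)$ have the same highest weight
vectors in each symmetric power of $M$, so $\lambda/k\in\Delta_G(M)$ if and only
if $p\in\Delta_{\pi(G)}(M)$. The reduction takes polynomial time, and
Sections~\ref{sec:conp} and~\ref{sec:np} supply the two certificates.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{vdB}
M.~van den Berg, M.~Christandl, V.~Lysikov, H.~Nieuwboer, M.~Walter and
J.~Zuiddam, \emph{Computing moment polytopes --- with a focus on tensors,
entanglement and matrix multiplication}, arXiv:2510.08336.

\bibitem{Brion}
M.~Brion, \emph{Sur l'image de l'application moment}, Lecture Notes in Math.\
1296, Springer, 1987, 177--192.

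\bibitem{BCMW}
P.~B\"urgisser, M.~Christandl, K.~D. Mulmuley and M.~Walter, \emph{Membership in
moment polytopes is in NP and coNP}, SIAM J. Comput.\ 46 (2017), 972--991;
arXiv:1511.03675.

\bibitem{BFG18}
P.~B\"urgisser, C.~Franks, A.~Garg, R.~Oliveira, M.~Walter and A.~Wigderson,
\emph{Efficient algorithms for tensor scaling, quantum marginals, and moment
polytopes}, Proc.\ FOCS 2018.

\bibitem{BFG19}
P.~B\"urgisser, C.~Franks, A.~Garg, R.~Oliveira, M.~Walter and A.~Wigderson,
\emph{Towards a theory of non-commutative optimization: geodesic first and
second order methods for moment maps and polytopes}, Proc.\ FOCS 2019;
arXiv:1910.12375.

\bibitem{BI}
P.~B\"urgisser and C.~Ikenmeyer, \emph{Geometric complexity theory and tensor
rank}, Proc.\ STOC 2011.

\bibitem{CCK}
C.~Chindris, B.~Collins and D.~Kline, \emph{Hive-type polytopes for quiver
multiplicities and the membership problem for quiver moment cones},
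arXiv:2211.01990.

\bibitem{CM}
M.~Christandl and G.~Mitchison, \emph{The spectra of quantum states and the
Kronecker coefficients of the symmetric group}, Comm.\ Math.\ Phys.\ 261 (2006),
789--797.

\bibitem{DSW}
M.~L. Do\u{g}an, K.~Sakabe and M.~Walter, \emph{Convex optimization on moment
polytopes: Hadamard mirror descent and efficient algorithms for quantum
functionals and other tensor parameters}, arXiv:2609.06633.

\bibitem{deGraaf}
W.~A. de Graaf, \emph{Constructing representations of split semisimple Lie
algebras}, J. Pure Appl.\ Algebra 164 (2001), 87--107.

\bibitem{GLS}
M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver, \emph{Geometric Algorithms and
Combinatorial Optimization}, Springer, 1988.

\bibitem{Hall}
B.~C. Hall, \emph{Lie Groups, Lie Algebras, and Representations}, 2nd ed.,
Springer, 2015.

\bibitem{IMW}
C.~Ikenmeyer, K.~D. Mulmuley and M.~Walter, \emph{On vanishing of Kronecker
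coefficients}, Comput.\ Complexity 26 (2017), 949--992.

\bibitem{Kirwan}
F.~C. Kirwan, \emph{Cohomology of Quotients in Symplectic and Algebraic
Geometry}, Princeton University Press, 1984.

\bibitem{Klyachko}
A.~Klyachko, \emph{Quantum marginal problem and representations of the symmetric
group}, arXiv:quant-ph/0409113.

\bibitem{Luebeck}
F.~L\"ubeck, \emph{Small degree representations of finite Chevalley groups in
defining characteristic}, LMS J. Comput.\ Math.\ 4 (2001), 135--169.

\bibitem{Ness}
L.~Ness, \emph{A stratification of the null cone via the moment map}, with an
appendix by D.~Mumford, Amer.\ J. Math.\ 106 (1984), 1281--1329.

\bibitem{Paradan}
P.-E. Paradan, \emph{Ressayre's pairs in the K\"ahler setting},
arXiv:1912.10925.

\bibitem{Ressayre}
N.~Ressayre, \emph{Geometric invariant theory and the generalized eigenvalue
problem}, Invent.\ Math.\ 180 (2010), 389--441.

\bibitem{Shapovalov}
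N.~N. Shapovalov, \emph{On a bilinear form on the universal enveloping algebra
of a complex semisimple Lie algebra}, Funct.\ Anal.\ Appl.\ 6 (1972), 307--312.

\bibitem{VW}
M.~Vergne and M.~Walter, \emph{Inequalities for moment cones of
finite-dimensional representations}, J. Symplectic Geom.\ 15 (2017), 1209--1250;
arXiv:1410.8144.

\bibitem{VW23}
M.~Vergne and M.~Walter, \emph{Moment cone membership for quivers in strongly
polynomial time}, arXiv:2303.14821.

\end{thebibliography}
\end{document}
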